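# Gibbs Measures under Surjective Cellular Automata: Beyond Shift Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kari and Taati proved that a surjective cellular automaton preserves the simplex of shift-invariant Gibbs measures of a sufficiently regular Hamiltonian exactly when it conserves that Hamiltonian. We extend this correspondence to arbitrary Hamiltonians and to Gibbs measures that need not be shift-invariant. On any strongly irreducible shift of finite type, conservation is equivalent to the existence of an invariant Gibbs measure, and also to every Gibbs measure being the image of a Gibbs measure. In one dimension, a conserving automaton permutes the Gibbs measures.

We also settle their conjecture on pre-injective factor maps. Every Gibbs measure has a Gibbs pre-image, in every dimension. The conjectured Gibbs property of images holds in dimension one and fails in every higher dimension. The counterexamples are surjective cellular automata on full shifts, with Hamiltonians of finite range from dimension three on.

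## 1 Introduction

A cellular automaton acts on the probability measures of a lattice system, and one would like to know when it keeps a state of thermal equilibrium in equilibrium. A reversible automaton permutes the Gibbs measures of a Hamiltonian precisely when it conserves the Hamiltonian [14, §4.2]. A surjective automaton may erase information, although not at a positive rate per site. Such a loss has no effect on the entropy of a shift-invariant state, but it could matter in a state that breaks the translation symmetry.

Such states are easy to produce. In a three-dimensional stack of uncoupled Ising planes at low temperature, each plane chooses its own phase. Every binary sequence therefore labels a Gibbs measure. We shall use these measures to store a program.

Our starting point is the main theorem of Kari and Taati [14, §4.2]. It concerns Hamiltonians generated by an observable with summable variations. A surjective cellular automaton conserves such a Hamiltonian if and only if it maps the set of *shift-invariant* Gibbs measures onto itself. Behind this theorem is a result on factor maps, which they conjectured to hold without regularity or shift invariance [14, §3.2]:

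> **Conjecture** (Kari and Taati). Let $\Phi:X\to Y$ be a pre-injective factor map between strongly irreducible shifts of finite type, and let $\Delta$ be a Hamiltonian on $Y$. A probability measure $\pi$ on $X$ is Gibbs for the pull-back $\Phi^*\Delta$ if and only if $\Phi\pi$ is Gibbs for $\Delta$.

The "if" direction fails for a simple reason (Example 5). The right substitute is that every Gibbs measure for $\Delta$ has *some* pre-image that is Gibbs for $\Phi^*\Delta$ (Theorem 7).

The substantial direction is "only if", and its truth depends on the dimension. In one dimension, $\Phi$ is a bijection between the two sets of Gibbs measures, even in the presence of long-range phase transitions (Theorem 8). In each dimension $d\ge2$, there is a surjective cellular automaton on a full shift that sends a Gibbs measure for $\Phi^*\Delta$ to a measure that is Gibbs for no Hamiltonian at all (Theorem 10). For $d\ge3$, the interaction defining $\Delta$ is nearest-neighbor.

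For cellular automata we obtain the following, with no assumption on the Hamiltonian. A surjective automaton conserves $\Delta$ if and only if it has an invariant Gibbs measure for $\Delta$, if and only if every Gibbs measure for $\Delta$ is the image of one (Theorem 13). On full shifts, the theorem of Kari and Taati holds verbatim for every Hamiltonian. As an application, a strongly transitive automaton on a full shift has no invariant Gibbs measure other than the uniform Bernoulli measure (Corollary 16). This was previously known among regular Gibbs measures.

One question from [14] is answered only in part: whether a conserving automaton maps *every* Gibbs measure to a Gibbs measure. We prove this in one dimension, for linear automata, and for Hamiltonians with finitely many extremal Gibbs measures (Theorem 14). Our counterexample has $\Phi^*\Delta\ne\Delta$, so it does not decide the general case.

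The "only if" direction was known for *complete* maps, which lift every finite modification to a finite modification ([14, §3.2], following Ruelle [17]). In one dimension, Borsato and MacDonald [4] treated shift-invariant measures under almost invertible codes, and under finite-to-one codes when the potential is regular. Barbieri, Gómez, Marcus, Meyerovitch and Taati [3] showed that some Hamiltonians on a full shift come from no shift-invariant absolutely summable interaction. They left open whether the full variational principle extends to their larger class of interactions. We avoid that principle, and use instead a version of Föllmer's relative entropy argument [9] (see also [11, Ch. 15]). The one-dimensional proof adapts the bounded-energy method of [5].

The counterexample combines several known ideas. Viewing the trajectories of a noisy automaton as a Gibbs field is classical [12]. Tsirelson [6] showed that a noisy one-dimensional array with inhomogeneous rules can remember a bit (see [2] for a recent account). Our circuit is a variant of his, organized as a self-simulation in the manner of Gács [10]. It starts from a single site, and its layout is given by one sequence in space and one in time. Storing sequences in stacked Ising planes is taken from [8, 15]. In two dimensions we replace the planes by Dyson chains [7].

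Section 2 fixes the setting and proves a criterion for the Gibbs property. Section 3 treats factor maps and contains the counterexample. Section 4 applies the results to cellular automata. The circuit and an estimate on Ising models are in the Appendix.

## 2 Background

### 2.1 Shifts and Cellular Automata

We give $\mathbb Z^d$ the maximum distance and write $I_n=[-n,n]^d$. The shift action is denoted by $\sigma$. For a shift space $X$ with finite alphabet $\Sigma_X$, the set of patterns on $D$ occurring in $X$ is $L_D(X)$. Cylinders are written $[p]$ or $[x]_D$. The set of sites where $x$ and $x'$ disagree is $\operatorname{diff}(x,x')$, and the two configurations are *asymptotic* if it is finite.

Throughout, $X$ and $Y$ are non-empty strongly irreducible shifts of finite type. The map $\Phi:X\to Y$ is a factor map that is *pre-injective*, meaning injective on each asymptotic class. We fix $r\ge1$ such that:

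- both shifts are defined by forbidden patterns of diameter at most $r$;
- in each shift, the restrictions of two configurations to sets at distance greater than $r$ have a common extension;
- $(\Phi x)(k)$ depends only on the restriction of $x$ to $k+I_r$.

A pattern $p$ on $I_n$ thus has an image $\Phi p$ on $I_{n-r}$. By the Garden-of-Eden theorem, a cellular automaton on $X$ is surjective if and only if it is pre-injective [14, §3.1].

### 2.2 Hamiltonians and Gibbs Measures

A *Hamiltonian* on $X$ is a shift-invariant real function $\Delta$ on asymptotic pairs with two properties. It satisfies $\Delta(x,x'')=\Delta(x,x')+\Delta(x',x'')$, and for each finite $D$ it is continuous on the compact set of pairs with $\operatorname{diff}(x,x')\subseteq D$. A Hamiltonian $\Delta$ on $Y$ pulls back to $(\Phi^*\Delta)(x,x')=\Delta(\Phi x,\Phi x')$. A cellular automaton *conserves* $\Delta$ if $\Phi^*\Delta=\Delta$.

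For finite $D$, let $\gamma_D(x,\cdot)$ be the probability distribution on $\{x':\operatorname{diff}(x,x')\subseteq D\}$ with weights proportional to $e^{-\Delta(x,x')}$. A probability measure $\rho$ is *Gibbs* if $\rho\gamma_D=\rho$ for all finite $D$. Equivalently [14, Appendix], for all asymptotic $x,x'$ with $x$ in the support of $\rho$,
$$\lim_{E\nearrow\mathbb Z^d}\frac{\rho([x']_E)}{\rho([x]_E)}=e^{-\Delta(x,x')}. \tag{1}$$

We write $\mathscr G_\Delta(X)$ for the set of Gibbs measures, and $\mathscr G_\Delta(X,\sigma)$ for its shift-invariant elements. We use the following standard facts ([14, §2.3], [11, Ch. 7]):

- The set $\mathscr G_\Delta(X)$ is non-empty, compact, convex and shift-invariant.
- Every Gibbs measure has full support, and hence determines $\Delta$ by (1).
- Extremal Gibbs measures are trivial on tail events.
- A Gibbs measure conditioned on a tail event of positive probability is Gibbs.

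We also use that a non-empty, compact, convex, shift-invariant set of probability measures contains a shift-invariant element.

One implication below needs a weak bound on boundary terms. Put
$$\omega(n,\ell)=\sup\{|\Delta(x,x')|:\operatorname{diff}(x,x')\subseteq I_n\setminus I_{n-\ell}\},$$
and call $\Delta$ *tame* if $\omega(n,\ell)=o(n^d)$ for each fixed $\ell$.

**Proposition 1.** *Every Hamiltonian on a full shift is tame. So is every Hamiltonian generated by an observable with summable variations. If $d=1$, then $\sup_n\omega(n,\ell)<\infty$ for every Hamiltonian and every $\ell$.*

*Proof.* In the first two cases, $|\Delta(x,x')|\le C|\operatorname{diff}(x,x')|$ for a constant $C$. On a full shift, this follows by changing one site at a time. If $\Delta(x,x')=\sum_k[f(\sigma^kx')-f(\sigma^kx)]$, it follows by bounding each term by the variation of $f$ at the distance from $k$ to $\operatorname{diff}(x,x')$.

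If $d=1$ and $n$ is large, the shell consists of two distant intervals of length $\ell$. They can be changed one after the other within $X$, each at bounded cost. ∎

### 2.3 A Criterion for the Gibbs Property

Let $w_n$ be a probability vector on $L_{I_n}(X)$ for each large $n$, viewed also as a function on $X$. We call $(w_n)$ *adapted to $\Delta$* if for every finite $D$ and every $\varepsilon>0$ there is an $m$ such that
$$w_n(x')\le(1+\varepsilon)\,e^{-\Delta(x,x')}\,w_n(x) \tag{2}$$
whenever $\operatorname{diff}(x,x')\subseteq k+D$ and $k+I_m\subseteq I_n$ for some $k$. A sequence of probability measures $(\rho_n)$ is adapted if the marginals $x\mapsto\rho_n([x]_{I_n})$ are. We write $H(\rho\,|\,w_n)$ for the entropy of the $I_n$-marginal of $\rho$ relative to $w_n$.

**Lemma 2.**

a) *If $\rho_n\gamma_{I_n}=\rho_n$ for all $n$, then $(\rho_n)$ is adapted. For the trivial Hamiltonian $\Delta=0$, we have $\rho_n([x']_{I_n})=\rho_n([x]_{I_n})$ whenever $\operatorname{diff}(x,x')+I_r\subseteq I_n$.*

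b) *Every accumulation point of an adapted sequence of measures is Gibbs.*

c) *If $\rho$ is shift-invariant, $(w_n)$ is adapted and $H(\rho\,|\,w_n)=o(n^d)$, then $\rho$ is Gibbs.*

*Proof.* (a) Suppose that $\operatorname{diff}(x,x')\subseteq k+D$ and $k+D+I_r\subseteq I_n$. For $z\in[x]_{I_n}$, let $z'$ be obtained from $z$ by copying $x'$ on $k+D$. By the finite type property, $z\mapsto z'$ is a bijection onto $[x']_{I_n}$. Invariance under $\gamma_{I_n}$ gives
$$\rho_n([x']_{I_n})=\int_{[x]_{I_n}}e^{-\Delta(z,z')}\,\rho_n(dz).$$
Both claims follow, by the uniform continuity and shift invariance of $\Delta$.

(b) Fix asymptotic $x,x'$ and $\varepsilon>0$, and let $E$ be a sufficiently large finite set. Sum (2) over the patterns on $I_n$ that extend $x|_E$. By the continuity of $\Delta$,
$$\rho_n([x']_E)\le(1+\varepsilon)^2e^{-\Delta(x,x')}\rho_n([x]_E)$$
for all large $n$. Passing to the limit and exchanging $x$ and $x'$ gives (1).

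(c) Suppose $\rho\gamma_D\ne\rho$. Then there is a continuous function $\psi=\varphi-\gamma_D\varphi$ with
$$\|\psi\|\le1,\qquad\gamma_D\psi=0,\qquad c:=\rho(\psi)>0.$$
Put $\varepsilon=c^2/12$. Choose $m$ so large that (2) holds, that $D+I_r\subseteq I_m$, and that some function $\chi$ depending only on $I_m$ satisfies $\|\chi-\psi\|\le\varepsilon$. Choose disjoint boxes $k_i+I_m\subseteq I_n$ for $1\le i\le N$, with $N$ of order $n^d$.

By (2), the $w_n$-distribution on $k_i+D$, given the rest of $I_n$, is at most $1+\varepsilon$ times the one prescribed by $\gamma_{k_i+D}$. By Hoeffding's lemma, $\gamma_D(e^{c\psi})\le e^{c^2/2}$. Hence the conditional expectation of $e^{c\chi\circ\sigma^{k_i}}$ is at most $e^{2\varepsilon+c^2/2}$. The other boxes do not meet $k_i+D$, so iterating gives
$$w_n\Big(\exp\Big(c\sum_i\chi\circ\sigma^{k_i}\Big)\Big)\le e^{N(2\varepsilon+c^2/2)}.$$
The entropy inequality $H(\rho\,|\,w_n)\ge\rho(F)-\log w_n(e^F)$ now yields
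$$H(\rho\,|\,w_n)\ge N\big(c(c-\varepsilon)-2\varepsilon-c^2/2\big)\ge Nc^2/4,$$
a contradiction. ∎

## 3 Pre-injective Maps

In this section, $\Delta$ is an arbitrary Hamiltonian on $Y$.

### 3.1 Shift-invariant Measures

The image of a Gibbs measure satisfies the Gibbs condition in a box up to a boundary factor. Define
$$\kappa_n=|\Sigma_Y|^{|I_n\setminus I_{n-3r}|}\,e^{\omega(n,3r)}.$$

**Lemma 3.** *Let $\pi\in\mathscr G_{\Phi^*\Delta}(X)$, $\nu=\Phi\pi$ and $n\ge3r$. Then*

a) *$\nu\le\kappa_n\,\nu\gamma_{I_n}$;*

b) *$(\nu\gamma_{I_n})([\Phi p])\le\kappa_n\,\pi([p])$ for every $p\in L_{I_{n-2r}}(X)$.*

*Proof.* Fix $x\in X$. Let $X_x$ consist of the configurations that agree with $x$ off $I_{n-r}$, and $Y_x$ of those that agree with $\Phi x$ off $I_n$. Put
$$u(y)=e^{-\Delta(\Phi x,y)},\qquad Z=\sum_{x'\in X_x}u(\Phi x'),\qquad Z'=\sum_{y\in Y_x}u(y).$$
Since $\Phi$ maps $X_x$ injectively into $Y_x$, we have $Z\le Z'$.

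For each $p\in L_{I_{n-2r}}(X)$, strong irreducibility provides some $x_p\in X_x\cap[p]$. The elements of $Y_x\cap[\Phi p]$, which include $\Phi x_p$, differ from one another only on $I_n\setminus I_{n-3r}$. Therefore
$$\sum_{y\in Y_x\cap[\Phi p]}u(y)\le\kappa_n\,u(\Phi x_p). \tag{3}$$
The cylinders $[\Phi p]$ cover $Y$, and the $x_p$ are distinct. Summing (3) over $p$ gives $Z'\le\kappa_nZ$. Thus the $\Phi$-image of $\gamma_{I_{n-r}}(x,\cdot)$ is at most $\kappa_n\gamma_{I_n}(\Phi x,\cdot)$. Integrating against $\pi$ proves (a).

Dividing (3) by $Z'\ge Z$ gives $\gamma_{I_n}(\Phi x,[\Phi p])\le\kappa_n\gamma_{I_{n-r}}(x,[p])$. Integrating against $\pi$ proves (b). ∎

**Theorem 4.** *Let $\pi$ be a shift-invariant probability measure on $X$.*

a) *If $\Phi\pi$ is Gibbs for $\Delta$, then $\pi$ is Gibbs for $\Phi^*\Delta$.*

b) *If $\Delta$ is tame, the converse also holds.*

*Proof.* Write $\nu=\Phi\pi$.

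(a) Define $w_n(x)=\nu([\Phi x]_{I_{n-r}})/Z_n$, where $Z_n$ normalizes $w_n$ to a probability vector on $L_{I_n}(X)$. By Lemma 2(a) applied to $\nu$, the sequence $(w_n)$ is adapted to $\Phi^*\Delta$.

As in [14, §3.1], a pattern on $I_n$ is determined by its image and its restriction to $I_n\setminus I_{n-2r}$. Indeed, if two patterns shared both, then substituting one for the other in a configuration would violate pre-injectivity. Hence $\log Z_n=O(n^{d-1})$. Since $\pi([x]_{I_n})\le Z_nw_n(x)$, we get $H(\pi\,|\,w_n)\le\log Z_n$, and Lemma 2(c) applies.

(b) The marginals $w_n$ of $\nu\gamma_{I_n}$ are adapted to $\Delta$. Lemma 3(a) gives $H(\nu\,|\,w_n)\le\log\kappa_n=o(n^d)$, and Lemma 2(c) applies again. ∎

### 3.2 The Pre-images of a Gibbs Measure

Shift invariance cannot be dropped from Theorem 4(a).

**Example 5** (XOR map). Let $(\Phi x)(k)=x(k)+x(k+e_1)\bmod2$ on the binary full shift, and let $\mu$ be the uniform Bernoulli measure. Flipping all symbols preserves $\mu$ and does not change $\Phi x$. So $\pi=\mu(\,\cdot\mid x(0)=0)$ satisfies $\Phi\pi=\mu$. But $\pi$ does not have full support, and is therefore not Gibbs. ○

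A Gibbs pre-image can nevertheless always be found. Fix a shift-invariant Gibbs measure $\pi_0$ for the trivial Hamiltonian on $X$. By Theorem 4(b), $\nu_0=\Phi\pi_0$ is Gibbs for the trivial Hamiltonian on $Y$, and in particular has full support. For a probability measure $\rho$ on $Y$, define
$$(\mathcal L_n\rho)(dx)=\frac{\rho([\Phi x]_{I_n})}{\nu_0([\Phi x]_{I_n})}\,\pi_0(dx).$$
This is a probability measure on $X$ whose image has the same $I_n$-marginal as $\rho$.

**Lemma 6.** *Suppose $\rho_n\gamma_{I_n}=\rho_n$ for all $n$. Every accumulation point $\pi$ of $(\mathcal L_n\rho_n)$ is Gibbs for $\Phi^*\Delta$. Its image $\Phi\pi$ is an accumulation point of $(\rho_n)$ and is Gibbs for $\Delta$.*

*Proof.* The marginal of $\mathcal L_n\rho_n$ on $I_{n+r}$ is
$$x\mapsto\rho_n([\Phi x]_{I_n})\,\frac{\pi_0([x]_{I_{n+r}})}{\nu_0([\Phi x]_{I_n})}.$$
By Lemma 2(a), the fraction does not change when $x$ is modified within $I_{n-2r}$. Since $(\rho_n)$ is adapted to $\Delta$, these marginals are adapted to $\Phi^*\Delta$. So $\pi$ is Gibbs by Lemma 2(b). Along the same subsequence we have $\rho_n\to\Phi\pi$, and Lemma 2(b) applies to this limit too. ∎

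**Theorem 7.** *Every Gibbs measure for $\Delta$ is the $\Phi$-image of a Gibbs measure for $\Phi^*\Delta$. If the former is shift-invariant, the latter can be chosen shift-invariant.*

*Proof.* Given $\nu\in\mathscr G_\Delta(Y)$, apply Lemma 6 with $\rho_n=\nu$. If $\nu$ is shift-invariant, its Gibbs pre-images form a non-empty, compact, convex, shift-invariant set. ∎

### 3.3 The Image of a Gibbs Measure

**Theorem 8.** *If $d=1$, then $\Phi$ maps $\mathscr G_{\Phi^*\Delta}(X)$ bijectively onto $\mathscr G_\Delta(Y)$.*

*Proof.* By Proposition 1, the numbers $\kappa_n$ are bounded by some $\kappa>1$. Let $\pi$ be an extremal Gibbs measure for $\Phi^*\Delta$, and put $\rho_n=(\Phi\pi)\gamma_{I_n}$. For every pattern $p$ on $I_{n-2r}$, Lemma 3(b) gives
$$(\mathcal L_n\rho_n)([p])\le\rho_n([\Phi p])\le\kappa\,\pi([p]).$$
Hence each accumulation point $\tilde\pi$ of $(\mathcal L_n\rho_n)$ satisfies $\tilde\pi\le\kappa\pi$. It is Gibbs by Lemma 6, and so $(\kappa\pi-\tilde\pi)/(\kappa-1)$ is Gibbs as well. Extremality forces $\tilde\pi=\pi$.

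Lemma 6 now shows that $\Phi\pi$ is Gibbs. Consequently $\rho_n=\Phi\pi$, and $\mathcal L_n\Phi\pi\to\pi$. Both conclusions extend to every Gibbs measure $\pi$, by extremal decomposition and dominated convergence. The second shows that $\Phi\pi$ determines $\pi$. Surjectivity is Theorem 7. ∎

In higher dimensions, linearity can take the place of a bounded boundary.

**Proposition 9.** *Let $p$ be a prime and $\Phi$ a surjective $\mathbb F_p$-linear cellular automaton on $X=Y=(\mathbb F_p^m)^{\mathbb Z^d}$. Then $\Phi$ maps $\mathscr G_{\Phi^*\Delta}(X)$ onto $\mathscr G_\Delta(Y)$.*

*Proof.* By Theorem 7 and extremal decomposition, it is enough to show that $\nu=\Phi\pi$ is Gibbs when $\pi$ is an extremal Gibbs measure. In this case $\nu$ is tail-trivial.

The finitely supported configurations form the module $R^m$, where $R=\mathbb F_p[t_1^{\pm1},\dots,t_d^{\pm1}]$. The automaton acts on it as a matrix $M$, and $\det M\ne0$ by pre-injectivity. For $v\in MR^m$ and Borel $A$, the Gibbs property of $\pi$ gives
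$$\nu(A+v)=\int_Ae^{-\Delta(y,y+v)}\,\nu(dy). \tag{4}$$
Up to a unit, $\det M=1+g$, where $g$ has no constant term. Let $\xi$ be supported at one site, and let $q$ be a power of $p$. Then $\xi+g^q\xi=(1+g)^q\xi\in MR^m$. The configuration $v_q=g^q\xi$ occupies a bounded number of sites, all of which tend to infinity with $q$.

If $A$ is a cylinder and $q$ is large, then $A+\xi+v_q=A+\xi$. So (4) reads
$$\nu(A+\xi)=\int_Ah_q(y)\,e^{-\Delta(y+v_q,\;y+v_q+\xi)}\,\nu(dy),\qquad h_q(y)=e^{-\Delta(y,y+v_q)}.$$
The second factor converges uniformly to $e^{-\Delta(y,y+\xi)}$. The functions $h_q$ are uniformly bounded, and their dependence on any fixed box vanishes uniformly as $q\to\infty$. A weak-$*$ accumulation point of $(h_q)$ in $L^\infty(\nu)$ is therefore tail-measurable, and equals a constant $c\ge0$. Thus
$$\nu(A+\xi)=c\int_Ae^{-\Delta(y,y+\xi)}\,\nu(dy)$$
for all Borel $A$. Iterating $p$ times gives $c^p=1$, so $c=1$. As $\xi$ was arbitrary, $\nu$ is Gibbs. ∎

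### 3.4 An Image That Is Not Gibbs

**Theorem 10.** *For every $d\ge2$, there are a surjective cellular automaton $\Phi$ on a full shift over $\mathbb Z^d$, a Hamiltonian $\Delta$, and a Gibbs measure $\pi$ for $\Phi^*\Delta$, such that $\Phi\pi$ is not Gibbs for any Hamiltonian. The Hamiltonian $\Delta$ consists of a single-site field and an absolutely summable pair interaction. If $d\ge3$, the interaction is nearest-neighbor.*

The automaton will map the history of a noisy circuit to its noise. The circuit carries one bit from the origin to infinity. Conditioning on the value received at infinity preserves the Gibbs property of the history, but it biases the noise at the origin.

Let $\mathsf A$ be a finite set of *mask symbols*. Let $\mathsf B$ be the finite set of *instructions*, that is, of all maps $\mathsf A\times\{0,1\}^3\to\{0,1\}$. Given $a\in\mathsf A^{\mathbb Z}$ and $b\in\mathsf B^{\mathbb Z}$, a binary array $z$ has a *fault* at $(s,t)$ if $t\ge1$ and
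$$z(s,t)\ne b_t\big(a_s;\ z(s-1,t-1),\,z(s,t-1),\,z(s+1,t-1)\big).$$

A finite subset of $\mathbb Z$ is *$K$-sparse* if it has at most $2^j$ points in each interval $[K^jm,K^j(m+1))$, for $j\ge0$ and $m\in\mathbb Z$. Given integers $Q$ and $U$, a *level-$j$ cell* is a rectangle
$$[Q^jS,Q^j(S+1))\times[U^jT,U^j(T+1)),\qquad S,T\in\mathbb Z.$$
A finite subset of $\mathbb Z^2$ is *sparse* if it has at most $2^j$ points in each level-$j$ cell, for all $j\ge0$. Its rows are then $Q$-sparse and its columns $U$-sparse.

The next two propositions are proved in the Appendix.

**Proposition 11.** *There are integers $Q,U\ge8$, a finite set $\mathsf A$, sequences $a$ and $b$ with $b_0\equiv0$, a constant $C$, a tail event $\mathcal E\subseteq\{0,1\}^{\mathbb Z^2}$, and families $\mathcal W_0,\mathcal W_1,\dots$ of sparse sets, such that:*

a) *$\mathcal W_n$ has at most $C^{2^n}$ members, each of size $2^n$;*

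b) *if no member of $\bigcup_n\mathcal W_n$ consists entirely of faults of $z$, then $z\in\mathcal E$ if and only if $z(0,0)=1$.*

**Proposition 12.** *Let $K\ge8$ and $\eta>0$. Consider either of the following Ising ferromagnets:*

i) *the chain on $\mathbb Z$ with couplings $\beta|i-j|^{-3/2}$;*

ii) *the nearest-neighbor model on $\mathbb Z^k$, $k\ge2$, with coupling $\beta$, where $\mathbb Z$ is identified with a coordinate axis.*

*For all large $\beta$, the plus state satisfies $\mu^+(\text{all spins in }F\text{ are }-)\le\eta^{|F|}$ for every $K$-sparse $F\subseteq\mathbb Z$.*

*Proof of Theorem 10.* Write sites as $(s,t,u)$ with $u\in\mathbb Z^{d-2}$.

*The automaton.* Fix surjections $\{\pm\}^m\to\mathsf A$ and $\{\pm\}^{m'}\to\mathsf B$. Each site carries a data bit, $m$ mask spins and $m'$ instruction spins, so there are $N=1+m+m'$ layers. The spins at a site encode a mask symbol $\alpha$ and an instruction $f$. The automaton leaves all spins unchanged and replaces the data bit $x(s,t,u)$ by
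$$y(s,t,u)=x(s,t,u)+f\big(\alpha;\ x(s-1,t-1,u),\,x(s,t-1,u),\,x(s+1,t-1,u)\big)\bmod2.$$
If two distinct asymptotic configurations have the same spins, their images differ at a site of disagreement with minimal $t$. So $\Phi$ is pre-injective, and hence surjective.

*The Hamiltonian.* Choose $\eta>0$ so small that
$$N\eta+\sum_{n\ge0}(CN\eta)^{2^n}\le\tfrac14.$$
Choose $\beta$ as in Proposition 12 for both $K=Q$ and $K=U$. The Hamiltonian $\Delta$ assigns energy $\log\frac{1-\eta}{\eta}$ to each data bit equal to $1$. Each mask layer consists of uncoupled Ising models on the hyperplanes $\{s=\text{const}\}$. Each instruction layer consists of uncoupled Ising models on the hyperplanes $\{t=\text{const}\}$. We use model (i) if $d=2$ and model (ii) if $d\ge3$. There are no other interactions.

*A Gibbs measure for $\Delta$.* Give each of these Ising models a preferred sign. Choose the signs so that those on the hyperplane with first coordinate $s$ encode $a_s$, and those on the hyperplane with second coordinate $t$ encode $b_t$. Let $\nu$ be the product of the corresponding plus or minus states and of the Bernoulli($\eta$) measure on the data bits. Then $\nu\in\mathscr G_\Delta$.

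Let $M$ be the set of $(s,t)$ with $t\ge1$ such that, at the site $(s,t,0)$, the data bit is $1$ or some spin differs from its preferred sign. For a sparse set $F$, we claim that
$$\nu(F\subseteq M)\le(N\eta)^{|F|}.$$
Indeed, there are $N^{|F|}$ ways to assign a responsible layer to each point of $F$. By independence and Proposition 12, each assignment has probability at most $\eta^{|F|}$.

Let $G$ be the event that $M$ contains no member of $\bigcup_n\mathcal W_n$ and that all spins at the origin have their preferred signs. Then $\nu(G)\ge3/4$. Moreover, $G$ is independent of the data bit $y_0$ at the origin.

*Conditioning at infinity.* By Theorem 7, there is a measure $\pi'\in\mathscr G_{\Phi^*\Delta}$ with $\Phi\pi'=\nu$. Given a configuration, let $z(s,t)=x(s,t,0)$, and compute $M$, $G$ and $y_0$ from its image. Every fault of $z$ lies in $M$. On $G$ we also have $z(0,0)=y_0$, because $b_0\equiv0$. By Proposition 11, on $G$ the array $z$ belongs to $\mathcal E$ exactly when $y_0=1$. Therefore
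$$\pi'(z\in\mathcal E,\ y_0=1)\ge\tfrac34\eta,\qquad\pi'(z\in\mathcal E,\ y_0=0)\le\tfrac14(1-\eta).$$
Since $\{z\in\mathcal E\}$ is a tail event, $\pi=\pi'(\,\cdot\mid z\in\mathcal E)$ is Gibbs for $\Phi^*\Delta$. Under $\Phi\pi$, the odds of $y_0=1$ are at least $3\eta/(1-\eta)$. Under every Gibbs measure for $\Delta$, they equal $\eta/(1-\eta)$. So $\Phi\pi\notin\mathscr G_\Delta$.

Finally, suppose that $\Phi\pi$ is Gibbs for some Hamiltonian $\Delta'$. The closed convex hull of the translates of $\pi$ contains a shift-invariant measure $\bar\pi$. This measure is Gibbs for $\Phi^*\Delta$, and its image is Gibbs for $\Delta'$. By Theorem 4(b), the image is also Gibbs for $\Delta$. Hence $\Delta'=\Delta$, which we have just excluded. ∎

## 4 Cellular Automata

### 4.1 Invariance of Gibbs Measures

We now take $X=Y$.

**Theorem 13.** *Let $\Phi$ be a surjective cellular automaton on a strongly irreducible shift of finite type $X$, and let $\Delta$ be any Hamiltonian on $X$. The following are equivalent:*

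a) *$\Phi$ conserves $\Delta$.*

b) *Every Gibbs measure for $\Delta$ is the image of a Gibbs measure for $\Delta$.*

c) *Some shift-invariant Gibbs measure for $\Delta$ is invariant under $\Phi$.*

d) *Some Gibbs measure for $\Delta$ is mapped to a Gibbs measure for $\Delta$.*

*If $\Delta$ is tame, and in particular if $X$ is a full shift, these are also equivalent to:*

e) *$\Phi$ maps $\mathscr G_\Delta(X,\sigma)$ onto itself.*

*Proof.* Each of (b), (c) and (e) implies (d).

(a ⇒ b) This is Theorem 7.

(a ⇒ c) Theorem 7 provides $\mu_0,\mu_1,\ldots\in\mathscr G_\Delta(X,\sigma)$ with $\Phi\mu_{k+1}=\mu_k$. Any accumulation point of $\frac1n\sum_{k=1}^n\mu_k$ lies in $\mathscr G_\Delta(X,\sigma)$ and is invariant under $\Phi$.

(a ⇒ e) Combine Theorems 4(b) and 7.

(d ⇒ a) The set of $\pi\in\mathscr G_\Delta(X)$ with $\Phi\pi\in\mathscr G_\Delta(X)$ is non-empty, compact, convex and shift-invariant. So it contains a shift-invariant measure. By Theorem 4(a), that measure is also Gibbs for $\Phi^*\Delta$. A Gibbs measure determines its Hamiltonian, so $\Phi^*\Delta=\Delta$. ∎

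In several cases, the inclusion in (b) is an equality.

**Theorem 14.** *In the setting of Theorem 13, assume one of the following:*

i) *$d=1$;*

ii) *$X=(\mathbb F_p^m)^{\mathbb Z^d}$ and $\Phi$ is linear;*

iii) *$\Delta$ has finitely many extremal Gibbs measures.*

*Then $\Phi$ conserves $\Delta$ if and only if it maps $\mathscr G_\Delta(X)$ onto itself. In cases (i) and (iii), this map is then a bijection.*

*Proof.* The "if" part follows from Theorem 13. Suppose that $\Phi$ conserves $\Delta$. Cases (i) and (ii) follow from Theorem 8 and Proposition 9.

In case (iii), the linear span $V$ of $\mathscr G_\Delta(X)$ is finite-dimensional, and $V\subseteq\Phi V$ by Theorem 13(b). Hence $\Phi$ is a linear automorphism of $V$. Every probability measure in $V$ is invariant under all the kernels $\gamma_D$, and so is Gibbs. Thus $\Phi\mathscr G_\Delta(X)\subseteq\mathscr G_\Delta(X)$, and Theorem 13(b) gives equality. ∎

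**Question 15** ([14, §1]). Does Theorem 14 hold without assuming any of (i)–(iii)?

### 4.2 Absence of Invariant Gibbs Measures

A cellular automaton is *strongly transitive* if the iterated pre-images of each configuration are dense. Such an automaton is surjective, and it conserves no non-trivial Hamiltonian [14, §4.3]. The implication (d ⇒ a) of Theorem 13 therefore removes the regularity assumption from the rigidity result proved there.

**Corollary 16.** *A strongly transitive cellular automaton on a strongly irreducible shift of finite type preserves no Gibbs measure of any non-trivial Hamiltonian. On a full shift, its only invariant Gibbs measure is the uniform Bernoulli measure.*

## 5 Conclusions

Gibbs measures can always be lifted through a pre-injective factor map. They can be pushed forward in one dimension, but in general not in higher dimensions, where a noisy circuit can carry local information into the tail. Three problems remain:

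- Can this happen for an automaton that conserves the Hamiltonian (Question 15)?
- Can it happen in two dimensions with a finite-range Hamiltonian? Our construction would need a finite-range substitute for the Dyson chains.
- Is every Hamiltonian on a strongly irreducible shift of finite type tame? If so, condition (e) of Theorem 13 needs no hypothesis.

## References

1. M. Aizenman, J. T. Chayes, L. Chayes, C. M. Newman. Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models. *J. Stat. Phys.* 50 (1988).
2. S. Balasubramanian, M. Davydova, E. Lake. A local automaton for the 2D toric code. arXiv:2412.19803.
3. S. Barbieri, R. Gómez, B. Marcus, T. Meyerovitch, S. Taati. Gibbsian representations of continuous specifications: the theorems of Kozlov and Sullivan revisited. arXiv:2001.03880.
4. L. Borsato, S. MacDonald. A Dobrushin–Lanford–Ruelle theorem for irreducible sofic shifts. arXiv:2007.05862.
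5. J. Bricmont, J. L. Lebowitz, C.-E. Pfister. On the equivalence of boundary conditions. *J. Stat. Phys.* 21 (1979).
6. B. S. Cirel'son (Tsirelson). Reliable storage of information in a system of unreliable components with local interactions. *Lecture Notes in Math.* 653, Springer, 1978.
7. F. J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. *Comm. Math. Phys.* 12 (1969).
8. A. C. D. van Enter, J. Miękisz, M. Zahradník. Nonperiodic long-range order for fast-decaying interactions at positive temperatures. *J. Stat. Phys.* 90 (1998).
9. H. Föllmer. On entropy and information gain in random fields. *Z. Wahrsch. Verw. Gebiete* 26 (1973).
10. P. Gács. Reliable cellular automata with self-organization. *J. Stat. Phys.* 103 (2001).
11. H.-O. Georgii. *Gibbs Measures and Phase Transitions.* De Gruyter, 1988.
12. S. Goldstein, R. Kuik, J. L. Lebowitz, C. Maes. From PCA's to equilibrium systems and back. *Comm. Math. Phys.* 125 (1989).
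13. G. Grimmett. *The Random-Cluster Model.* Springer, 2006.
14. J. Kari, S. Taati. Statistical mechanics of surjective cellular automata. *J. Stat. Phys.* 160 (2015), 1198–1243. arXiv:1311.2319.
15. J. Miękisz, S. Taati. Quasicrystalline Gibbs states in 4-dimensional lattice-gas models with finite-range interactions. arXiv:2512.24436.
16. C. M. Newman, L. S. Schulman. One-dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. *Comm. Math. Phys.* 104 (1986).
17. D. Ruelle. *Thermodynamic Formalism*, 2nd ed. Cambridge University Press, 2004.

## Appendix

### A.1 The Circuit

We prove Proposition 11 by constructing a circuit that simulates itself on a larger scale while correcting faults.

**The mask.** Let $Q=153=3\cdot51$ and $\mathsf A=\{0,\dots,Q-1\}\times\{0,1\}$. Fix an injection $e:\mathsf A\to\{0,1\}^Q$ whose codewords all begin and end with $0$. Define $a$ by
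$$a_{QS+i}=(i,\ e(a_S)_i),\qquad S\in\mathbb Z,\quad0\le i<Q.$$
This determines $a$ recursively from $a_0=(0,0)$ and $a_{-1}=(Q-1,0)$.

The positions $QS,\dots,QS+Q-1$ form *colony* $S$. The first component of a mask symbol is the *address* of the position in its colony. The second components, which we call *payload bits*, spell out $e(a_S)$ in colony $S$.

**Registers.** We regard the $Q$ bits of a colony as registers $\mathsf u_j,\mathsf v_j,\mathsf w_j$ for $1\le j\le51$, each with a fixed home address. The three registers with index $j$ form *lane* $j$. Since instructions may depend on the address, one instruction can exchange two adjacent registers in every colony.

Consider an assignment $\mathsf r\leftarrow g(\mathsf r,\mathsf r')$ with $g$ a Boolean function. Here $\mathsf r'$ is either a payload bit of the colony, or a differently named register of the same or an adjacent colony. A finite list of instructions performs this assignment in all colonies at once. Exchanges bring $\mathsf r$ to the payload bit or next to $\mathsf r'$, one instruction applies $g$, and further exchanges return the registers home. At every time, each position holds exactly one register. Thus a fault corrupts just one register.

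Using $\mathsf u_j$ to build each conjunction, lane $j$ can evaluate into $\mathsf w_j$ any disjunctive normal form in the payload bits and the accessible $\mathsf v$-registers. In a *round*, all lanes evaluate their formulas, and afterwards each lane sets $\mathsf v_j\leftarrow\mathsf w_j$. We use two kinds of rounds:

- In a *vote*, each lane computes the majority of $\mathsf v_1,\dots,\mathsf v_{51}$ in its own colony. It uses the disjunction of all conjunctions of 26 of these registers.
- In an *$f$-round*, where $f\in\mathsf B$, lane $j$ of colony $S$ computes $f(a_S;\ \cdot,\cdot,\cdot)$. Its arguments are the registers $\mathsf v_j$ of colonies $S-1$, $S$ and $S+1$, and it reads $a_S$ from the payload.

**The instruction sequence.** The program $\Pi(f)$ consists of an $f$-round followed by 26 votes. The *start program* consists of $Q-1$ spreading steps followed by 26 votes. In a spreading step, address $0$ keeps its bit and every other position copies its left neighbor.

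Choose $U$ large, and pad with idle instructions so that each $\Pi(f)$ has length $U$ and the start program has length $U-1$. Let $b_t\equiv0$ for $t\le0$. Let $b_1,\dots,b_{U-1}$ be the start program, and define recursively
$$(b_{UT},\dots,b_{UT+U-1})=\Pi(b_T),\qquad T\ge1.$$
The times $UT,\dots,UT+U-1$ form *period* $T$.

For an array $z$ defined at times $t\ge0$, let $(\mathcal Rz)(S,T)$ be the majority of the $\mathsf v$-registers of colony $S$ at the end of period $T\ge0$. Faults of $\mathcal Rz$ are defined using the same sequences $a$ and $b$. The *window* of $(S,T)$ is
$$\operatorname{Win}(S,T)=[Q(S-1),Q(S+2))\times[U(T-1),U(T+1)).$$

**Lemma 17.**

a) *If $z$ has no fault in $[0,Q)\times[1,U)$, then $(\mathcal Rz)(0,0)=z(0,0)$.*

b) *If $\mathcal Rz$ has a fault at $(S,T)$, then $z$ has at least 26 faults in $\operatorname{Win}(S,T)$.*

*Proof.* (a) The spreading steps copy $z(0,0)$ to all of colony $0$, and the votes keep this value in the $\mathsf v$-registers.

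(b) Suppose that $T\ge1$ and that the window contains at most 25 faults. Call an index $j$ *clean* if none of these faults hits a register of lane $j$. At least 26 indices are clean, and at most 25 are not.

Suppose that, in one of the three colonies, all clean $\mathsf v_j$ hold the same value at the start of a vote. Then they still hold it at the end. Indeed, some conjunction involves only clean registers, and every conjunction involves at least one. So each clean lane obtains that value, however the other registers change during the vote.

In each colony $S'\in\{S-1,S,S+1\}$, one of the 26 votes of period $T-1$ is free of faults. After that vote, all the $\mathsf v_j$ of the colony agree. The clean ones therefore still agree at the end of the period. As they form a majority, their common value is $(\mathcal Rz)(S',T-1)$.

In the $b_T$-round of period $T$, a clean lane of colony $S$ reads only payload bits and registers with its own index. It therefore obtains
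$$b_T\big(a_S;\ (\mathcal Rz)(S-1,T-1),\,(\mathcal Rz)(S,T-1),\,(\mathcal Rz)(S+1,T-1)\big).$$
The remaining votes keep this value in the clean lanes, so it equals $(\mathcal Rz)(S,T)$. Thus $\mathcal Rz$ has no fault at $(S,T)$. ∎

*Proof of Proposition 11.* Let $\mathcal E$ be the event that $(\mathcal R^nz)(0,0)=1$ for all large $n$. Since $(\mathcal R^nz)(0,0)$ depends only on the row $t=U^n-1$, this is a tail event.

For $c\in\mathbb Z^2$, let $\mathcal W_0(c)=\{\{c\}\}$. Let $\mathcal W_{n+1}(c)$ consist of the unions $F'\cup F''$ with $F'\in\mathcal W_n(c')$ and $F''\in\mathcal W_n(c'')$, where $c',c''\in\operatorname{Win}(c)$ are at distance at least $5$. Put $C=(6QU)^2$. By induction, $|\mathcal W_n(c)|\le C^{2^n-1}$.

Index the level-$n$ cells by $\mathbb Z^2$. By induction, each member of $\mathcal W_n(c)$ lies in the level-$n$ cells whose indices are within distance $2$ of $c$. Hence no level-$n$ cell meets both $F'$ and $F''$ above. A further induction shows that each member of $\mathcal W_n(c)$ has size $2^n$ and is sparse.

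Among any 26 points of $\mathbb Z^2$, two are at distance at least $5$. So Lemma 17(b) and induction give the following: if $\mathcal R^nz$ has a fault at $c$, then some member of $\mathcal W_n(c)$ consists of faults of $z$.

Let $\mathcal W_n$ be the union of the families $\mathcal W_n(c)$ over $c\in[0,Q)\times[1,U)$. It has at most $C^{2^n}$ members, which proves (a). Under the hypothesis of (b), no array $\mathcal R^nz$ has a fault in $[0,Q)\times[1,U)$. Lemma 17(a) then gives $(\mathcal R^nz)(0,0)=z(0,0)$ for every $n$. ∎

### A.2 Sparse Sets of Minus Spins

We prove Proposition 12 using the standard comparison with percolation ([1]; [13, Chs. 1 and 3]). For a ferromagnet with summable couplings $J_{ij}$, open each edge independently with probability $\tanh J_{ij}$. Then
$$\mu^+(\text{all spins in }F\text{ are }-)\le\mathbb P(\text{all points of }F\text{ lie in finite clusters}). \tag{5}$$
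This holds because, in the Edwards–Sokal coupling, sites connected to a plus boundary are plus, and the random-cluster measure dominates this independent percolation.

In each model we introduce *obstacles*, each having a positive size, and a number $\delta$ that tends to $0$ as $\beta\to\infty$. We show that the event on the right of (5) forces the occurrence of a family of obstacles with two properties:

- The obstacles enclose distinct chosen points of $F$, one each, and their total size $\ell$ is at least $|F|$.
- The probability that this particular family occurs is at most $\delta^\ell$.

Since $\delta^\ell\le\delta^{|F|/2}\delta^{\ell/2}$, a union bound shows that (5) is at most
$$\delta^{|F|/2}\Big(1+\sum_O\delta^{\operatorname{size}(O)/2}\Big)^{|F|},$$
where $O$ runs over the obstacles enclosing a given point. In both models the sum is at most $1$ for large $\beta$. The resulting bound $(2\sqrt\delta)^{|F|}$ proves the proposition.

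**The nearest-neighbor model.** It suffices to consider percolation in a coordinate plane containing the axis. The obstacles are dual circuits crossing only closed edges, and their size is their length. At most $\ell4^\ell$ dual circuits of length $\ell$ surround a given point.

Take the outer boundary circuit of each cluster that meets $F$, and attach it to a point of $F$ in that cluster. A circuit surrounds no more points of the axis than its length, so the total length is at least $|F|$. Each edge is crossed by at most two circuits of the family. We may therefore take $\delta=(1-\tanh\beta)^{1/2}$.

**The chain.** We use a block argument in the spirit of [16]. A *level-$n$ block* is an interval $[K^nm,K^n(m+1))$. A level-$0$ block is *good* and is its own *core*. A level-$(n+1)$ block is good if at most one of its $K$ sub-blocks is bad, and the cores of any two good sub-blocks are joined by an open edge. Its core is then the union of the cores of its good sub-blocks.

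The core of a good level-$n$ block is connected and has at least $(K-1)^n$ points. A point lying in no bad block belongs to the cores of all the blocks containing it, and hence to an infinite cluster.

Let $p_n$ be the probability that a level-$n$ block is bad, and put $\theta=\exp(-\beta K^{-3/2}/2)$. Note that $1-\tanh J\le e^{-J}$, and that $(K-1)^2\ge2K^{3/2}$ for $K\ge8$. Condition on the edges inside the sub-blocks of a level-$(n+1)$ block. Two given cores of good sub-blocks then fail to be joined with probability at most
$$\exp\big(-\beta(K-1)^{2n}K^{-3(n+1)/2}\big)\le\theta^{2^{n+1}}.$$
Thus $p_0=0$ and
$$p_{n+1}\le K^2p_n^2+K^2\theta^{2^{n+1}}.$$
With $\delta=2K^2\theta$, induction gives $p_n\le\delta^{2^n}/(2K^2)$.

The obstacles are the bad blocks, a level-$n$ block having size $2^n$. Each point lies in exactly one block of each level. Choose a bad block around each point of $F$, and keep those that are maximal among the chosen ones. These blocks are disjoint, so the events that they are bad are independent. They cover the $K$-sparse set $F$, so their total size is at least $|F|$. This gives the required family. ∎
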